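\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[CFC elements in all Coxeter groups]{Enumeration of cyclically fully commutative elements in all Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a Coxeter group is cyclically fully commutative (CFC) when all cyclic shifts of its reduced words are reduced words of fully commutative elements. P\'etr\'eolle counted these elements by length in finite and affine types, and later proved that their generating function is always rational. We give a trace formula for their number and determine its asymptotics in every irreducible Coxeter group. Outside an explicit list of groups where it is ultimately periodic, the number of CFC elements of length $n$ is asymptotic to $C\lambda^n$, where $\lambda>1$ is a Perron number. These elements make up a positive limiting proportion of the fully commutative ones, and they fall into asymptotically $\lambda^n/n$ conjugacy classes. There is exactly one exception, the hyperbolic group $[3,5,3]$, in which all long CFC elements have even length. The main tool is a gluing theorem for periodic fully commutative heaps.
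\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. An element of $W$ is \emph{fully commutative} (FC) if its reduced words form a single commutation class. Stembridge \cite{Ste} found the groups having finitely many such elements, and Biagioli, Jouhet and Nadeau \cite{BJN} showed that in irreducible affine types the number $f_n$ of FC elements of length $n$ is ultimately periodic. Nadeau \cite{Nad} then proved that $\sum f_nq^n$ is always rational. He also proved, partly by computer, that an irreducible non-affine group with infinitely many FC elements has exponentially growing $f_n$, with two exceptions.

An element is \emph{cyclically fully commutative} (CFC) if each cyclic shift of each of its reduced words is a reduced word of an FC element. This notion is due to Boothby \emph{et al.} \cite{BBEEGM}, who showed that $W$ has finitely many CFC elements exactly when it has finitely many FC elements. P\'etr\'eolle \cite{Pet} characterized CFC elements through cylindric heaps, and computed the series $W^{CFC}(q)=\sum c_nq^n$ counting them by length in finite and affine types. In \cite{Pet2} he proved that this series is rational for every $W$. As far as we know, the behaviour of $c_n$ beyond affine types has not been determined, and no asymptotic equivalent of $f_n$ is known in general.

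Here we settle both questions. Write $[m_1,\dots,m_r]$ for the linear diagram with edge labels $m_1,\dots,m_r$, and $\kappa_n$ for the number of conjugacy classes containing a CFC element of length $n$. Let $W$ be irreducible, with infinitely many CFC elements. Our main result (Theorem~\ref{main}) says that, unless $W$ is affine or of type $[3,7]$, $[3,3,4,3,3]$ or $[3,5,3]$,
\[
f_n\sim C_1\lambda^n,\qquad c_n\sim C_2\lambda^n,\qquad \kappa_n\sim\frac{\lambda^n}{n},
\]
with $\lambda>1$, $C_1>C_2>0$ and exponentially small relative errors. None of these exceptions can be removed. In type $[3,5,3]$ the growth is exponential but $c_n=0$ for large odd $n$, and in the other types $c_n$ is ultimately periodic. For the exceptional groups not of classical affine type we compute $W^{CFC}(q)$ up to a polynomial, which corrects two constants in the arXiv version of \cite{Pet}. We also give an exact formula valid in every type (Theorem~\ref{trace}).

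Deducing asymptotics from the connectedness and aperiodicity of an automaton is a classical strategy. It was applied to the growth of some Coxeter groups by Kolpakov and Talambutsa \cite{KT}, and actions of heap monoids with a strongly connected state graph were studied by Abbes, Mairesse and Chen \cite{AMC}. The difficulty here is to establish connectedness, since an FC word may be impossible to prolong. We prove that any two periodic FC words can be glued together, except in the types $\tilde A_n$ $(n\ge2)$, $\tilde B,\tilde C,\tilde D$ and $\tilde E_6$ (Theorem~\ref{glue}).

Section~1 gives a local description of FC and CFC words, and the trace formula. The gluing theorem is proved in Section~2. In Section~3 we treat the exceptional groups and study the lengths of periods. The main theorem is proved in Section~4.

\section{Cyclically fully commutative elements and gaps}

\subsection{Heaps and FC words}
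Let $\Gamma$ be the Coxeter diagram. Two generators $s,t$ are \emph{neighbours} if $m_{st}\ge3$. The \emph{heap} of a word is the set of its occurrences of letters, ordered by the transitive closure of the relation ``$x$ is to the left of $y$, and their letters are equal or neighbours''. Heaps correspond to commutation classes, and they form a monoid. We call a word FC (resp.\ CFC) if it is a reduced word of an FC (resp.\ CFC) element. An infinite word is FC if its finite factors are.

\begin{definition}
An \emph{$s$-gap} of a word is a pair of consecutive occurrences of $s$; the second one \emph{closes} the gap. The gap is \emph{empty}, \emph{thin} or \emph{thick} according to whether it contains zero, one, or at least two occurrences of neighbours of $s$. A \emph{braid chain} is a sequence $x_1,\dots,x_j$ $(j\geq3)$ of occurrences, alternately of two neighbours $s$ and $t$, such that each $(x_i,x_{i+2})$ is a thin gap containing $x_{i+1}$. It is \emph{forbidden} if $j=m_{st}$.
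\end{definition}

\begin{lemma}\label{gap}
A word is FC if and only if it has no empty gap and no forbidden chain.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.3]{Ste}, a word is FC if and only if its heap has no covering relation between equal letters and no convex chain of length $m_{st}\geq 3$ alternating in $s,t$. Such covering relations are the empty gaps, and a convex alternating chain is a braid chain.

Conversely, suppose that a braid chain $x_1,\dots,x_j$ is not convex. Then some increasing path from $x_1$ to $x_j$, whose steps join equal or neighbouring letters, leaves the chain. Since the gaps are thin, its first point off the chain is to the right of $x_{j-1}$, and its last point off the chain is to the left of $x_2$. This is impossible as $j\ge3$.
\end{proof}

Call a thin $s$-gap, containing an occurrence $y$ of a neighbour $t$, \emph{harmless} if $m_{st}\ge4$ and $y$ does not close a thin gap. Fix an integer $M\ge2$ bounding all finite $m_{st}$, and call a word \emph{ample} if every generator occurs in it at least $M$ times.

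\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] Appending letters to an FC word gives an FC word, provided that the gaps they close are thick or harmless.
\item[(b)] Inserting a letter in an FC word gives an FC word, provided that the gaps having it as an endpoint are thick.
\item[(c)] If $\bv$ is ample and $\bx\bv$, $\bv\by$ are FC, then $\bx\bv\by$ is FC.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A braid chain whose last gap is harmless has length $3<m_{st}$.

(b) No empty gap is created. The new letter is not an endpoint of a thin gap. Nor is it the neighbour in a thin gap, as that gap would have been empty before. So every braid chain was already present.

(c) An empty gap or forbidden chain starting in $\bx$ and ending in $\by$ would contain all the occurrences in $\bv$ of its letters, and there are too many of them.
\end{proof}

\subsection{Characterization and exact enumeration}
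A nonempty word $\bw$ is \emph{repeatable} if all its powers are FC, that is, if the bi-infinite word $\bw^\Z$ is FC. It has \emph{full support} if it contains every generator.

Two FC words are in the same \emph{state} if they have the same FC continuations. The set $Q$ of states is finite, because FC words form a regular language \cite{Nad}. In particular, if there are infinitely many FC elements, there is a repeatable word. Let $\xi_0$ be the state of the empty word. If $\xi$ is the state of $\bx$ and $\bx\bw$ is FC, let $\xi\cdot\bw$ be the state of $\bx\bw$. Let $T_\bw$ be the $Q\times Q$ matrix with entries $1$ in the positions $(\xi,\xi\cdot\bw)$ and $0$ elsewhere. Then $T$ is a representation of the monoid of heaps, and $T_\bw\ne0$ exactly when $\bw$ is FC. By Lemma~\ref{local}(c),
\begin{equation}\label{sync}
\xi\cdot\bv=\xi_0\cdot\bv\quad\text{whenever $\bv$ is ample and $\xi\cdot\bv$ is defined.}
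\end{equation}

The \emph{content} $\nu$ of a word records the number $\nu_s$ of occurrences of each $s$. Let $\Gamma_\nu$ be the diagram induced on the support of $\nu$, with the label of an edge $\{s,t\}$ replaced by $\infty$ whenever $\nu_s+\nu_t<m_{st}$. The CFC property can be tested on each component of the support, so we only consider connected supports. Part (a) below is a variant of the results on bands in \cite{BBEEGM}, and the matrix inverted in (b) is a M\"obius matrix in the sense of \cite{AMC}.

\begin{theorem}\label{trace}
Suppose that $\Gamma_\nu$ is connected, with at least two vertices.
\begin{itemize}
\item[(a)] A word of content $\nu$ is CFC for $\Gamma$ if and only if it is repeatable for $\Gamma_\nu$.
\item[(b)] The number of CFC elements of content $\nu$ is the coefficient of $\prod x_s^{\nu_s}$ in
\[
\Tr\Big(\sum_{I}\ \prod_{s\in I}(-x_sT_s)\Big)^{-1},
\]
where the $T_s$ are the matrices of $\Gamma_\nu$, and $I$ runs over the sets of pairwise commuting vertices of $\Gamma_\nu$.
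\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\bw$ be repeatable for $\Gamma_\nu$. The cyclic shifts of the words in its commutation class are FC for $\Gamma_\nu$. They have too few letters to contain a forbidden chain on a modified edge, so they are FC for $\Gamma$.

Conversely, a chain of length $m_{st}\le\nu_s+\nu_t$ in $\bw^\Z$ lies in a cyclic shift of $\bw$. So does an $s$-gap if $\nu_s\ge2$. If $\nu_s=1$, the $s$-gaps are nonempty by connectedness. Hence a CFC word is repeatable for $\Gamma_\nu$.

(b) We claim that, in any diagram, a word $\bw$ with full support satisfies
\begin{equation}\label{tr}
\Tr T_\bw=1\ \text{ if $\bw$ is repeatable},\qquad \Tr T_\bw=0\ \text{ otherwise}.
\end{equation}
Indeed, if $\xi\cdot\bw=\xi$, then $\bw$ is repeatable and $\xi=\xi_0\cdot\bw^M$ by \eqref{sync}. If $\bw$ is repeatable, this state is fixed by $\bw$, again by \eqref{sync}. Now the formal sum of all heaps is the inverse of $\sum_I\prod_{s\in I}(-s)$ \cite{CF,Vie}. Substitute $x_sT_s$ for $s$ and take traces.
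\end{proof}

In particular, in an irreducible group of rank at least two, \emph{an ample word is CFC if and only if it is repeatable}.

\subsection{Periodic heaps and cuts}\label{cuts}
From now on $\Gamma$ is connected. Let $\bw$ have full support, let $E$ be the heap of $\bw^\Z$, and let $\tau$ be the translation of $E$ by one copy of $\bw$. A \emph{cut} is an order ideal of $E$ containing some, but not all, occurrences of each generator. For example, each principal ideal $\dn x$ is a cut, by connectedness. We also regard a cut as a left-infinite subword of $\bw^\Z$.

The heap of $\bw$ is $\tau I\setminus I$ for the cut $I$ formed by the negative copies of $\bw$. In this way, heaps with full support correspond to isomorphism classes of triples $(E,\tau,I)$. Adding one point to $I$ moves a minimal letter of $\tau I\setminus I$ to the end, and two cuts differ by finitely many points. So changing the cut replaces $\bw$ by a \emph{shift}, by which we mean the result of a sequence of commutations and cyclic shifts.

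\section{Gluing periodic FC words}

For repeatable words $\bu,\bv$, write $\bu\to\bv$ if there is a word $\bx$ such that $\bu^a\bx\bv^b$ is FC for all $a,b\geq0$.

\begin{theorem}\label{glue}
Let $W$ be irreducible, and not of type $\tilde A_n$ $(n\ge2)$, $\tilde B$, $\tilde C$, $\tilde D$ or $\tilde E_6$. Then $\bu\to\bv$ for all repeatable words $\bu$ and $\bv$.
\end{theorem}

\subsection{First reductions}
Let $\bv$ be repeatable, and let $r$ be a generator outside its support but with a neighbour in it. By Lemma~\ref{local}(b), a factor $\bv^4$ of any FC word can be replaced by $\bv^2r\bv^2$ without losing the FC property. So $\bv^2r\bv^2$ is repeatable, and its support has one more element. Iterating, we obtain an integer $N$ and a repeatable word $\bv'$ with full support which can replace any factor $\bv^N$ of an FC word. In particular $\bv\to\bv'$.

It follows that $\to$ is transitive. Indeed, if $\bu^a\bx\bv^{NM}$ and $\bv^{NM}\by\bw^b$ are FC, then so are $\bu^a\bx\bv'^M$ and $\bv'^M\by\bw^b$, and hence so is $\bu^a\bx\bv'^M\by\bw^b$ by Lemma~\ref{local}(c). In particular a repeatable word is related to all its shifts. Note also that reversing words reverses $\to$.

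It therefore suffices to find a family $Z$ of repeatable words such that:
\begin{itemize}
\item $Z$ is closed under reversal, up to shifts;
\item $\bz\to\bz'$ for all $\bz,\bz'\in Z$;
\item each repeatable $\bu$ with full support satisfies $\bu\to\bz$ for some $\bz\in Z$.
\end{itemize}

If some $m_{st}$ is infinite, take $Z=\{st\}$, since every FC word can be continued by $stst\cdots$ or by $tsts\cdots$. In the rest of this section all labels are finite, and $\bu$ denotes a repeatable word with full support.

\subsection{Diagrams containing a cycle}
Let $s_1,\dots,s_n$ be an induced cycle. Let $Z$ be the set of words using each $s_i$ once, and no other letter. If $X$ is a left-infinite FC word containing all the $s_i$, let $\bc(X)\in Z$ list them in the order of their last occurrences. Then $X\bc(X)\bc(X)\cdots$ is FC, since each new $s_i$-gap contains $s_{i-1}$ and $s_{i+1}$. Thus $\bu\to\bc$ for some $\bc\in Z$.

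Call the edge $\{s_i,s_{i+1}\}$ \emph{forward} in $\bc$ if $s_i$ precedes $s_{i+1}$, indices being taken modulo $n$. The \emph{index} of $\bc$ is its number of forward edges, and lies between $1$ and $n-1$. A cyclic shift moves a forward edge one step round the cycle, onto a backward edge. Hence, as is well known, words of equal index are shifts of each other.

Since $\Gamma$ is not of type $\tilde A$, we may assume that $s_1$ has a neighbour $e$ off the cycle, or that $m_{s_1s_2}\ge4$. Given an index at least $2$, choose $\bc$ of that index with $s_n,s_1,s_2$ in this order. Put $X=\cdots\bc\bc\,es_1$ in the first case and $X=\cdots\bc\bc\,s_1$ in the second. The last $s_1$-gap is thick or harmless, so $X$ is FC. Passing from $\bc$ to $\bc(X)$ reverses only the edge $\{s_1,s_2\}$, which lowers the index by one. Numbering the cycle in the opposite direction, we can likewise raise any index smaller than $n-1$. So all words of $Z$ are related.

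\subsection{Trees with a spine}\label{spine}
Let $\Gamma$ be a tree. A \emph{spine} is a path $p_1,\dots,p_k$ $(k\ge1)$ together with two disjoint sets $A,B$ of vertices off the path. We require that $A$ consist either of two neighbours of $p_1$, or of one neighbour $a$ with $m_{ap_1}\ge4$, and that $B$ satisfy the same condition at $p_k$. Put $B_0=A$, $B_i=\{p_i\}$ and $B_{k+1}=B$, and let $J$ be the union of these sets. Inside a word, a set stands for the product of its letters.

Suppose that $\Gamma$ has a spine. Choose one with $k$ minimal, and then with $|A|+|B|$ minimal. Then all edges of $J$ have label $3$, except those leading to a singleton $A$ or $B$. Moreover, if some $p_i$ has a neighbour outside $J$, then $k=1$. As $\Gamma$ is not of type $\tilde B$, $\tilde C$ or $\tilde D$, we may assume by symmetry that one of the following holds:
\begin{itemize}
\item[(i)] $p_1$ has a neighbour $e\notin J$;
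\item[(ii)] some $a\in A$ has a neighbour $e\notin J$;
\item[(iii)] $A=\{a\}$ and $m_{ap_1}\ge5$.
\end{itemize}
We take $Z=\{\bz\}$, where
\[
\bz=A\,p_1\cdots p_k\,B\,p_k\cdots p_1
\]
is the zigzag word familiar from \cite{BJN}. All gaps of $\bz^\Z$ are thick or harmless, and the reverse of $\bz$ is a shift of $\bz$.

Say that a left-infinite word $X$ \emph{peaks at $i$} if, for each edge of $J$, the endpoint nearer to $p_i$ has the later last occurrence. Since $\Gamma$ is a tree, the cut $\dn x$ of $\bu^\Z$ peaks at $i$ when $x$ is an occurrence of $p_i$.

\medskip
\noindent\emph{Step 1. If $X$ is FC, peaks at $i$, and has no letter of $B_{i+1}$ in its last $p_i$-gap, then $X\,B_{i+1}\cdots B_{k+1}\,p_k\cdots p_1\,\bz\bz\cdots$ is FC.}

For $j>i$, the gap closed by the first new occurrence of a letter of $B_j$ contains two occurrences of $p_{j-1}$. On the way back, the gap closed by $p_k$ contains $B$, so it is thick or harmless. The gaps closed by $p_{k-1},\dots,p_1$ and by the letters of $A$ each contain two occurrences of the previous vertex of the path. The later gaps are thick or harmless as in $\bz^\Z$, and Lemma~\ref{local}(a) applies.

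By Step 1 and its mirror image, $\bu\to\bz$ unless every $p_i$-gap of $\bu^\Z$ meets both $B_{i-1}$ and $B_{i+1}$. Assume this from now on.

\medskip
\noindent\emph{Step 2. Passing to an alternating word.}

Let $X=\dn x$, with $x$ an occurrence of $p_1$. Suppose that $A$ has two letters and that both occur in the last $p_1$-gap. Choose one of them, $a'$. Starting from its first occurrence in this gap, delete all letters of the component of $\Gamma\setminus\{p_1\}$ containing $a'$. The only surviving gap that changes is the last $p_1$-gap, and it stays thick because it still meets $B_0$ and $B_2$. Do the same for $B$ and the last $p_k$-gap. The resulting word is FC and peaks at $1$.

Now append \emph{rounds} $a\,b\,p_k\cdots p_1$, with $a\in A$ and $b\in B$. If $|A|=2$, use its letters alternately, starting with the one absent from the last $p_1$-gap, and proceed likewise for $B$. Each new $p_i$-gap meets $B_{i-1}$ and $B_{i+1}$, so it is thick. Each new $a$-gap is thick if $|A|=2$, and is thick or harmless if $|A|=1$. The same holds for $B$. So the word remains FC.

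\medskip
\noindent\emph{Step 3. Leaving the alternating word.}

Perform at least four rounds, so that a new $e$ would not close an empty or thin gap. Then continue as follows.
\begin{itemize}
\item In case (i), append $e\,a\,p_1$, where $a$ is the letter of $A$ due in the next round.
\item In case (ii), stop after a round using the neighbour $a$ of $e$, and append $e\,A\,p_1$.
\item In case (iii), append $a\,p_1$.
\end{itemize}
In cases (i) and (ii) the new gaps are thick or harmless. In case (iii) the longest new braid chain is $a\,p_1a\,p_1$, which is not forbidden. In each case we get an FC word which peaks at $1$ and has no letter of $B_2$ in its last $p_1$-gap. Step 1 gives $\bu\to\bz$.

\subsection{The remaining trees}\label{rest}
A tree without a spine is either of type $A$, which has no repeatable word, or a simply laced star with three branches, or a path with exactly one label $m\ge4$.

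An \emph{arm} of length $k$ at a vertex $a_0$ is a path $a_1,\dots,a_k$ attached to $a_0$, such that all edges $\{a_{j-1},a_j\}$ have label $3$ and $a_1,\dots,a_k$ have no other neighbours. The arm \emph{fills} an $a_0$-gap if that gap contains $a_1$. The \emph{triangle} on $r\le k$ consecutive $a_0$-gaps is built by putting one $a_1$ in each of them, then one $a_2$ in each of the $r-1$ new $a_1$-gaps, and so on up to a single $a_r$.

\begin{lemma}\label{arm}
Let $\bw$ be a repeatable word, and consider an arm of length $k$.
\begin{itemize}
\item[(a)] For $0\le j<k$, an $a_j$-gap of $\bw^\Z$ contains at most one $a_{j+1}$, and at most $k-j$ consecutive $a_j$-gaps contain one.
\item[(b)] Suppose that $a_1$ occurs in $\bw$. Prescribe a set of $a_0$-gaps which has no $k+1$ consecutive members and agrees far to the left with the set of filled gaps. Then the letters of the arm can be changed, without any change far to the left, so that exactly the prescribed gaps are filled, all gaps of $a_1,\dots,a_k$ are thick, and the arm consists of triangles far to the right.
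\end{itemize}
\end{lemma}

\begin{proof}
In an FC word all gaps of $a_1,\dots,a_k$ are thick.

(a) We use descending induction on $j$. An $a_{j+1}$-gap contains at most one $a_{j+2}$ (none if $j+1=k$), so it contains an $a_j$. This is the first claim. If $r$ consecutive $a_j$-gaps contain $a_{j+1}$, then the $r-1$ resulting $a_{j+1}$-gaps each contain only one $a_j$, so they contain $a_{j+2}$. Thus $r-1\le k-j-1$.

(b) Far to the left, choose a filled gap followed by an unfilled one, and let $x$ be its letter $a_1$. Keep only those letters of the arm which lie in $\dn x$. The gaps between them do not change. Then put a triangle on each later maximal run of prescribed gaps.

An $a_j$-gap inside a triangle contains $a_{j-1}$ and $a_{j+1}$. For $j\ge2$, the last $a_j$ of a triangle, or of the part that was kept, is followed there by an $a_{j-1}$, and the first $a_j$ of a triangle is preceded there by an $a_{j-1}$. So each remaining $a_j$-gap contains two letters $a_{j-1}$. This also holds for $j=1$, as the runs are separated by unfilled gaps.
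\end{proof}

In a star or a path, the \emph{schedule} of a periodic FC word records which central gaps are filled by which arms. We describe below the \emph{admissible} schedules, namely those which obey the run bound of Lemma~\ref{arm}(a) and create no empty central gap or forbidden central chain. Filling an admissible periodic schedule $\sigma$ with triangles gives a repeatable word $\bz(\sigma)$. Since triangles are symmetric, reversing $\sigma$ reverses $\bz(\sigma)$ up to a shift. Suppose that a repeatable word $\bw$ uses every arm, and that its schedule can be changed, from some gap on, into an admissible schedule ending like $\sigma$. Then $\bw\to\bz(\sigma)$, by Lemma~\ref{arm}(b) applied to each arm.

\medskip
\noindent\emph{Stars.} Let the arms $\alpha,\beta,\gamma$ have lengths $n_\alpha-1\le n_\beta-1\le n_\gamma-1$. An arm \emph{rests} in the gaps of the centre that it does not fill. A schedule is admissible when at most one arm rests in each gap, and each arm $\delta$ rests at least once in any $n_\delta$ consecutive gaps. (This is the pinwheel scheduling problem of \cite{pin}.) We write a schedule by listing the resting arms.

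Suppose that $n_\alpha=2$. Each rest of $\gamma$ is surrounded by rests of $\alpha$, so an admissible schedule exists only if $n_\beta\ge4$. After a rest of $\gamma$, continue with $\alpha\beta\alpha\gamma\,\alpha\beta\alpha\gamma\cdots$. The next rests of $\alpha$ and $\beta$ come no later than before, so this is admissible. Take $Z=\{\bz(\alpha\beta\alpha\gamma)\}$.

Suppose that $n_\alpha\ge3$. From any gap on, let the arms rest cyclically in the order in which they were next going to rest. No first rest is delayed, so $\bu$ is related to a member of $Z=\{\bz(\alpha\beta\gamma),\bz(\alpha\gamma\beta)\}$. As $\tilde E_6$ is excluded, $n_\gamma\ge4$. Hence the schedule
\[
\cdots\alpha\beta\gamma\ \alpha\beta\gamma\ \alpha\beta\ \alpha\gamma\beta\ \alpha\gamma\beta\cdots
\]
is admissible, and so is its image under the exchange of $\alpha$ and $\beta$. These relate the two members of $Z$ in both directions.

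\medskip
\noindent\emph{Paths.} Let $m_{st}=m\ge4$, with arms of lengths $k\ge l\ge0$ at $s$ and $t$. By Lemma~\ref{arm}(a), an $s$-gap without $t$ would be empty or form a forbidden chain, and similarly for $t$. So $s$ and $t$ alternate in a periodic FC word. Number their gaps consecutively by $\Z$, the $s$-gaps being even. Such a gap is thick exactly when it is filled. Thus a schedule is admissible when it has no $m-2$ consecutive unfilled gaps, no $k+1$ consecutive even filled gaps, and no $l+1$ consecutive odd filled gaps.
\begin{itemize}
\item If $m\ge6$, choose a filled even gap $i$. After it, fill only $i+4,i+8,\dots$.
\item If $m=5$, an unfilled even gap is next to a filled odd one, so $l\ge1$. Choose a filled gap $i$. After it, fill only $i+3,i+6,\dots$.
\item If $m=4$, both gaps next to an unfilled gap are filled, so $l\ge2$. Choose an unfilled gap $i$. After it, leave only $i+3,i+6,\dots$ unfilled.
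\end{itemize}
Each new schedule is admissible. It ends like a periodic schedule $\sigma$ which, up to an even translation, is symmetric and independent of $\bu$. Taking $Z=\{\bz(\sigma)\}$ completes the proof of Theorem~\ref{glue}.\qed

\section{Exceptional types and lengths of periods}

\subsection{Enumeration in exceptional types}
Recall that $[3,6]=\tilde G_2$.

\begin{theorem}\label{exc}
Up to the addition of a polynomial, $W^{CFC}(q)$ is equal to
\begin{gather*}
\frac{54q^{12}}{1-q^{12}}\ \text{ in type }\tilde E_6,\qquad
\frac{56q^{18}}{1-q^{18}}\ \text{ in type }\tilde E_7,\\
\frac{30q^{12}}{1-q^{12}}\ \text{ in type }[3,3,4,3,3],\\
\frac{\sum_{j=2}^{h}(2j+2)q^{2j+1}}{1-\sum_{j=2}^{h}q^{2j+1}}\ \text{ in type }[3,m],\text{ where }6\le m<\infty\text{ and }h=\lfloor m/2\rfloor-1,\\
\frac{5q^4+9q^6}{1-q^4-q^6}+\frac{-5q^4+9q^6}{1+q^4-q^6}\ \text{ in type }[3,5,3].
\end{gather*}
\end{theorem}

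\begin{proof}
In these types no proper subdiagram has a repeatable word, by \S\ref{rest}. So FC words that are not ample have bounded length. By Theorem~\ref{trace}(a), it suffices to count the repeatable heaps with full support, that is, the triples $(E,\tau,I)$ of \S\ref{cuts}.

We first list the schedules. In type $\tilde E_6$, any three consecutive gaps contain one rest of each arm, so the schedule has period $\alpha\beta\gamma$ or $\alpha\gamma\beta$. In type $\tilde E_7$, any four consecutive gaps contain two rests of $\alpha$ and one each of $\beta$ and $\gamma$, so the period is $\alpha\beta\alpha\gamma$. In type $[3,3,4,3,3]$, if $i$ is unfilled then $i\pm1$ are filled and $i\pm3$ are unfilled, so exactly every third gap is unfilled.

In these three types, every run of gaps filled by an arm of length $k$ has length $k$. By induction on $j$, Lemma~\ref{arm}(a) then shows that the letters $a_j$ are exactly those of the triangles. In the other types the arms have length at most $1$. So the schedule always determines $E$.

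A cut is given by its position in the chain of central letters, together with a compatible ideal in each arm. An arm offers one choice if the position lies in a gap that it does not fill. If the position lies in the $j$-th gap of a triangle on $r\le3$ gaps, a direct count gives $\binom{r+1}{j}$ choices. Hence:
\begin{itemize}
\item $\tilde E_6$ has two heaps $E$, each with period $12$ and $3\cdot(3\cdot3\cdot1)=27$ cuts per period;
\item $\tilde E_7$ has one, with period $18$ and $2\cdot(1\cdot4\cdot4+2\cdot6\cdot1)=56$ cuts per period;
\item $[3,3,4,3,3]$ has one, with period $12$ and $2\cdot(3+9+3)=30$ cuts per period.
\end{itemize}

In type $[3,m]$, consecutive filled gaps are at distance $2j$ with $2\le j\le h$. Such a block has $2j+1$ letters and $2j+2$ cuts. A triple $(E,\tau,I)$ amounts to a block with a marked cut followed by a sequence of blocks, which gives the formula.

In type $[3,5,3]$, write $1$ for a filled gap and $0$ for an unfilled one. The admissible schedules are the concatenations of the blocks $001$ and $0011$. These have $4$ and $6$ letters, and $1+2+2=5$ and $1+2+4+2=9$ cuts. A period has an even number of central letters, hence an even number of blocks $001$, and it may start with an $s$-gap or a $t$-gap. So the series is
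\[
\sum_{\epsilon=\pm1}\frac{5\epsilon q^4+9q^6}{1-\epsilon q^4-q^6}.\qedhere
\]
\end{proof}

\begin{remark}
The arXiv version of \cite{Pet} states, with a sketch of proof, the constants $23$ and $45$ for $\tilde E_6$ and $\tilde E_7$. Our values $27+27$ and $56$ are the numbers of weights of the minuscule representations of $E_6$ and $E_7$. This agrees with the role of minuscule weights in Green's full heaps \cite{Gre} and in the infinite FC elements of Gaetz and Gao \cite{GG}.
\end{remark}

\subsection{Lengths of repeatable words}
Let $d$ be the greatest common divisor of the lengths of the repeatable words with full support.

\begin{proposition}\label{period}
Let $W$ be irreducible with infinitely many FC elements. Suppose that it is not affine, and not of type $[3,7]$ or $[3,3,4,3,3]$. Then $d=2$ in type $[3,5,3]$, and $d=1$ otherwise.
\end{proposition}

\begin{proof}
Suppose first that some repeatable word does not have full support. Enlarging its support as in \S2.1, we get a repeatable word $\bv$ that omits exactly one generator $r$. By Lemma~\ref{local}(b), the words $\bv^2r$ and $\bv^3r$ are repeatable, and their lengths are coprime.

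Otherwise, the words of the family $Z$ of Section~2 have full support. We go through the cases. An infinite label would give $\tilde A_1$, and a star would be $\tilde E_6$ or $\tilde E_7$. These are excluded.

If $\Gamma$ contains a cycle, then it is a cycle $s_1,\dots,s_n$, and we may assume $m_{s_1s_2}\ge4$. Consider the words
\begin{gather*}
s_1\cdots s_n,\qquad s_1s_2s_1\,s_n\cdots s_3\,s_2s_1s_2\,s_3\cdots s_n,\\
s_1\,(s_4\cdots s_n)\,s_3s_2s_1s_2s_3\,(s_4\cdots s_n)\,s_1s_2s_3s_1s_2\qquad(n\ge4).
\end{gather*}
In their bi-infinite powers all gaps are thick, except for harmless gaps on the edge $\{s_1,s_2\}$. Their lengths are $n$, $2n+2$ and $2n+5$. So $d=1$; for $n=3$ the first two words suffice.

If $\Gamma$ has a spine, then $\Gamma=J$ and we are in case (iii) of \S\ref{spine}. Put $\bz'=a\,p_1\cdots p_k\,B\,a\,p_k\cdots p_1$. The extra $a$ lies in a thick $p_1$-gap. The only braid chains of length greater than $3$ in $(\bz\bz')^\Z$ are the chains $p_1a\,p_1a$ and $a\,p_1a\,p_1$ that end and start at it. As $m_{ap_1}\ge5$, the word $\bz\bz'$ is repeatable. Its length $2|\bz|+1$ is prime to $|\bz|$.

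Finally, if $\Gamma$ is a path without a spine, it is $[3,m]$ with $m\ge8$, or $[3,5,3]$. By the proof of Theorem~\ref{exc}, the lengths $5$ and $7$ occur in the first case. In the second case all lengths are even, and $6$ and $8$ occur.
\end{proof}

\section{Asymptotic enumeration in all types}

Put $\lambda=\limsup f_n^{1/n}$. Recall that a \emph{Perron number} is a real algebraic integer greater than $1$ and greater than the moduli of its other conjugates.

\begin{theorem}\label{main}
Let $W$ be an irreducible Coxeter group with infinitely many CFC elements.
\begin{itemize}
\item[(a)] If $W$ is affine, or of type $[3,7]$ or $[3,3,4,3,3]$, then $c_n$ is ultimately periodic.
\item[(b)] If $W$ is of type $[3,5,3]$, then $\lambda^2$ is the real root of $y^3=y+1$, and $f_n=O(\lambda^n)$. We have $c_n=0$ for large odd $n$. There are $C>0$ and $\mu<\lambda$ such that, for even $n$,
\[
c_n=C\lambda^n+O(\mu^n),\qquad \kappa_n=\frac{2\lambda^n}{n}+O(\mu^n).
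\]
\item[(c)] In all other cases $\lambda$ is a Perron number, and there are $C_1>C_2>0$ and $\mu<\lambda$ such that
\[
f_n=C_1\lambda^n+O(\mu^n),\qquad c_n=C_2\lambda^n+O(\mu^n),\qquad \kappa_n=\frac{\lambda^n}{n}+O(\mu^n).
\]
\end{itemize}
\end{theorem}

Part (a) is clear for $\tilde A_1$. It is proved in \cite{Pet} for the other classical affine types, and it follows from Theorem~\ref{exc} for the remaining ones. In the proof below, $W$ is as in (b) or (c). Thus Theorem~\ref{glue} and Proposition~\ref{period} apply, and $|S|\ge3>d$.

\subsection{Decomposition into pyramids}\label{pyr}
Fix $s\in S$. A \emph{pyramid} is a heap with a unique maximal point, labelled $s$ (see \cite{Vie}). Let $\mathcal P$ be the set of pyramids containing $s$ only once. Every heap factors uniquely as $\pi_1\cdots\pi_jh$, where $\pi_i\in\mathcal P$ and $h$ does not contain $s$. Indeed, $\pi_1\cdots\pi_i$ must be the principal ideal of the $i$-th occurrence of $s$. Hence
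\begin{equation}\label{ren}
\sum_{w}q^{|w|}T_w=(1-P(q))^{-1}R(q),\qquad P(q)=\sum_{\pi\in\mathcal P}q^{|\pi|}T_\pi,\quad R(q)=\sum_hq^{|h|}T_h,
\end{equation}
where $w$ runs over all heaps.

If $\bw$ has full support, the differences between the principal ideals of consecutive occurrences of $s$ in $\bw^\Z$ form a periodic sequence in $\mathcal P$. By \S\ref{cuts}, this gives a bijection between shift classes of heaps with full support and \emph{necklaces}, that is, sequences $(\pi_1,\dots,\pi_j)$ up to rotation, whose product has full support.

Let $G$ be the directed multigraph on $Q$ with an edge of length $|\pi|$ from $\xi$ to $\xi\cdot\pi$, for each $\pi\in\mathcal P$ such that $\xi\cdot\pi$ is defined. Its closed paths spell repeatable heaps.

\begin{lemma}\label{comp}
Exactly one strongly connected component $K$ of $G$ has a closed path spelling a heap with full support. The lengths of the closed paths in $K$ have greatest common divisor $d$. Moreover $\lambda>1$.
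\end{lemma}

\begin{proof}
Each repeatable word with full support has a shift which is a pyramid. By \eqref{tr}, this pyramid labels a closed path.

Suppose that closed paths at $\xi$ and $\eta$ spell $\bu$ and $\bv$, both with full support. By Theorem~\ref{glue}, some word $\bu^M\bx\bv^M$ is FC. By \eqref{sync} we have $\xi=\xi_0\cdot\bu^M$ and $\eta=\xi_0\cdot\bv^M$, and so $\xi\cdot\bx\bv^M=\eta$. As $\bv$ is a pyramid with full support, $\bx\bv^M$ is a pyramid. So $G$ has a path from $\xi$ to $\eta$, and $K$ is unique.

Any closed path in $K$ can be concatenated with one having full support. This gives the statement on $d$.

If $K$ were a single cycle, its length would be $d$ and also at least $|S|$, which is impossible. So some state of $K$ has two distinct paths of first return. By unique factorization, their concatenations give exponentially many FC elements.
\end{proof}

\begin{remark}
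The exceptions in Theorem~\ref{glue} are necessary. In each of these types there are two repeatable words with full support and non-isomorphic periodic heaps: words of $Z$ with different indices in type $\tilde A$, alternating and zigzag words in types $\tilde B,\tilde C,\tilde D$, and the two schedules in type $\tilde E_6$. If gluing held, $K$ would be unique and not a single cycle. This would give $\lambda>1$, contrary to \cite{BJN}.
\end{remark}

\subsection{Removing a generator}
For $J\subseteq S$, let $F_J$ be the length generating function of the FC elements of $W_J$, and let $\lambda(J)$ be its growth rate. The next lemma is an analogue of the spectral property of \cite{AMC}, and needs no assumption on the state graph.

\begin{lemma}\label{strict}
If $\Gamma$ is any connected diagram with $\lambda(S)>1$, then $\lambda(S\setminus r)<\lambda(S)$ for every $r\in S$.
\end{lemma}

\begin{proof}
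We use induction on $|S|$. Let $J$ be a component of $S\setminus r$ with $\lambda(J)=\lambda(S\setminus r)$. We may assume $\lambda(J)>1$. Let $t\in J$ be a neighbour of $r$. By induction, we can choose $x$ with $\lambda(J\setminus t)<1/x<\lambda(J)$. Choose $y\in(0,1)$ with $xyF_{J\setminus t}(x)<1$. Cutting words at the occurrences of $t$, whose number we denote by $|w|_t$, we get
\[
\sum_{w\in W_J\text{ FC}}x^{\ell(w)}y^{|w|_t}\le\sum_{j\ge0}(xy)^jF_{J\setminus t}(x)^{j+1}<\infty .
\]
So the number of these elements with length $n$ and $|w|_t<\varepsilon n$ is $O((x^{-1}y^{-\varepsilon})^n)$. Fix $\varepsilon>0$ with $x^{-1}y^{-\varepsilon}<\lambda(J)$. Then the number $g_n$ of those with length $n$ and $|w|_t\ge\varepsilon n$ has growth rate $\lambda(J)$.

In a reduced word of such an element, insert $r$ just after any subset of the even-numbered occurrences of $t$. The resulting words are FC by Lemma~\ref{local}(b), and their heaps are all distinct. Hence, for $z>0$,
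\[
F_S(z)\ge\sum_n g_nz^n(1+z)^{\varepsilon n/2-1}.
\]
The right-hand side diverges for some $z<1/\lambda(J)$.
\end{proof}

Let $\mu_0<\lambda$ be the largest of $1$ and the numbers $\lambda(S\setminus r)$. Call a sequence \emph{negligible} if it is $O(\mu^n)$ for some $\mu<\lambda$. The series counting FC elements that are not ample is dominated by $\sum_r\sum_{j<M}q^jF_{S\setminus r}^{j+1}$, so their number is negligible. By Theorem~\ref{trace}(a) and \eqref{tr}, the coefficients of the trace of \eqref{ren} therefore differ from $c_n$ by a negligible sequence.

\subsection{Proof of Theorem~\ref{main}}
\emph{The dominant singularities.} Put $x_0=1/\lambda$. The series $P$ and $R$ converge in the disc $|q|<1/\mu_0$. The determinant of $1-P$ is the product of the determinants of the blocks $1-P_{K'}$, over the strongly connected components $K'$ of $G$.

If $K'\ne K$, all edges inside $K'$ omit some common generator $r$. Then the entries of $\sum_jP_{K'}^j$ are dominated by $F_{S\setminus r}$. So $\det(1-P_{K'})$ has no zero in the disc.

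For $0<x<1/\mu_0$, the matrix $P_K(x)$ is nonnegative and irreducible. Its Perron eigenvalue $\rho(x)$ is simple. Moreover $\rho'(x)>0$, since $\rho'(x)$ is obtained by pairing $P_K'(x)$ with the positive left and right eigenvectors. The series \eqref{ren} has radius of convergence $x_0$, and $R$ dominates the identity matrix. Hence $\rho(x)<1$ for $x<x_0$, and $\rho(x_0)=1$. So $\det(1-P_K)$ has a simple zero at $x_0$, and no zero of smaller modulus.

Suppose that $P_K(\omega x_0)v=v$, with $|\omega|=1$ and $v\ne0$. Then $|v|\le P_K(x_0)|v|$. By the Perron--Frobenius theorem, equality holds and $v$ has no zero entry. Equality in the triangle inequality gives $v_\xi/|v_\xi|=\omega^jv_\eta/|v_\eta|$ for each edge of length $j$ from $\xi$ to $\eta$. So $\omega^d=1$ by Lemma~\ref{comp}. By the same lemma, $\det(1-P_K)$ is a series in $q^d$. We conclude that
\begin{equation}\label{det}
\det(1-P(q))=(1-\lambda^dq^d)\,g(q),
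\end{equation}
where $g$ is holomorphic and has no zero in a disc of radius greater than $x_0$.

\medskip
\noindent\emph{Counting elements.} By \eqref{det}, the only singularities of \eqref{ren} in this disc are poles of order at most one at the points where $\lambda^dq^d=1$. The series $\sum f_nq^n$ is the sum of the row $\xi_0$ of \eqref{ren}, so $f_n=O(\lambda^n)$. Both this series and the trace of \eqref{ren} do have a pole at $x_0$. For the first, this holds because its radius of convergence is $x_0$ and its coefficients are nonnegative. The second dominates $\sum_j\Tr P_K(x)^j$, which tends to infinity as $x$ increases to $x_0$.

If $d=1$, this gives the estimates for $f_n$ and $c_n$, with $C_1,C_2>0$. If $d=2$, it gives the assertions of (b) on $c_n$ and $\lambda$ when combined with Theorem~\ref{exc}.

Let $d=1$. The series $\sum f_nq^n$ is rational \cite{Nad} with integer coefficients. By Fatou's lemma, its reduced denominator has integer coefficients and constant term $1$. As $x_0$ is its only pole of least modulus, $\lambda$ is a Perron number.

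To see that $C_1>C_2$, let $\bw$ be an ample CFC word with first letter $t$. Then $\bw t$ is a prefix of $\bw^2$, so it is FC. It is not CFC, as it starts and ends with $t$. At most $|S|$ elements $w$ give the same element $wt$. Hence $(C_1-C_2)\lambda\ge C_2/|S|$.

\medskip
\noindent\emph{Counting conjugacy classes.} We follow the usual argument for periodic orbits of a subshift. In the expansion
\[
-\log\det(1-P(q))=\sum_{j\ge1}\frac1j\Tr P(q)^j,
\]
a necklace with product $w$ and with $e$ rotational symmetries contributes $q^{|w|}\Tr T_w/e$. The necklaces for which $w$ is not ample have a negligible total contribution. So do those with $e\ge2$, since a necklace of this kind with $T_w\neq0$ and length $n$ is determined by an FC element of length at most $n/2$. Each other necklace contributes $q^{|w|}$ if $w$ is CFC, and $0$ otherwise. By \eqref{det} and \S\ref{pyr}, when $d$ divides $n$ the number of shift classes of ample CFC elements of length $n$ is therefore $d\lambda^n/n$, up to a negligible error.

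It remains to show that two conjugate ample CFC elements $w,w'$ are shifts of each other. Being repeatable, they satisfy $\ell(w^j)=j\ell(w)$ and $\ell(w'^j)=j\ell(w')$ for all $j\geq1$. Such elements are called straight, or logarithmic, and they have minimal length in their conjugacy class. By a theorem of Marquis \cite[Theorem A(3)]{Mar}, any two elements of minimal length in a class containing a straight element are linked by length-preserving moves $v\mapsto tvt$, with $t\in S$. If such a move changes $v$, then $t$ is a left or right descent of $v$, by the exchange condition. So the move is a shift, and it preserves repeatability. This completes the proof.\qed

\medskip
Both generating functions are multiplicative over the components of $\Gamma$, so Theorem~\ref{main} also governs reducible groups. We record one consequence which has no exception.

\begin{corollary}
For every Coxeter system of finite rank there is $\varepsilon>0$ such that, for all $n$, a proportion at least $\varepsilon$ of the FC elements of length at most $n$ are CFC.
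\end{corollary}

\begin{proof}
The assertion says that $W^{CFC}(q)/(1-q)$ dominates $\varepsilon F_S(q)/(1-q)$ coefficientwise. This passes to direct products, by replacing one factor at a time. So let $W$ be irreducible. The claim is trivial if there are finitely many FC elements, and in cases (b) and (c) it follows from Theorem~\ref{main}.

In case (a), $f_n$ is bounded by \cite[Theorem 1.2]{Nad}. Indeed, the two non-affine periodic types found there must be $[3,7]$ and $[3,3,4,3,3]$, by Lemma~\ref{comp}. The powers of a repeatable word then give enough CFC elements.
\end{proof}

\section{Other questions}

The constants $\lambda$, $C_1$ and $C_2$ can be computed from the matrices $T_s$, but we have no closed form for them in general. It would be interesting to express the limiting proportion $C_2/C_1$ in terms of the diagram, at least for some infinite families. One may also ask which Perron numbers occur as $\lambda$.

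\end{document}
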